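\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Asymptotic periodicity of the Neumann value]{Asymptotic periodicity of the Neumann value for the nonlinear Schr\"odinger equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cubic nonlinear Schr\"odinger equation on the half-line when the Dirichlet datum approaches a small periodic function. Lenells and Fokas assumed that the Neumann value is then asymptotically periodic, and computed its limit as a formal series. We prove that this series converges whenever its recursion is regular, and that the Neumann value does approach the sum. In the defocusing case this holds for initial data of any size. For small data it holds for both signs, with the optimal rate $t^{-3/2}$. We also prove asymptotic periodicity for a class of data on which the series generally breaks down, including all small multiples of a real function of mean zero. Finally, we show that in the focusing case the conclusion cannot extend to all small periodic data.
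\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35Q55, 37K15, 35B40.}

\noindent{\small{\sc Keywords}: Dirichlet to Neumann map, time-periodic data, Weyl function.}

\section{Introduction}

The unified transform for the nonlinear Schr\"odinger (NLS) equation on the half-line requires both the Dirichlet and the Neumann boundary value, although only one of them can be prescribed. To use it for large times, one must know how the other one behaves. For decaying Dirichlet data, Antonopoulou and Kamvissis \cite{AK} proved that the Neumann value is integrable, under smallness assumptions in the focusing case. For periodic Dirichlet data, the Neumann value is expected to become periodic. This was verified in \cite{LF0} to third order of perturbation theory for a sine wave. The works \cite{BKS, LF1, L1} find conditions on the limiting pair of boundary values, assuming that it exists and is approached quickly. The works \cite{BKS, BIK, L2, FLQ} construct particular solutions with such boundary values. These results do not start from given initial and Dirichlet data, and the recent survey \cite{AK26} lists asymptotic periodicity as open.

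We consider
\begin{equation}\label{nls}
iu_t+u_{xx}-2\lambda|u|^2u=0,\qquad x>0,\quad t>0,\quad \lambda=\pm1,
\end{equation}
and write $u_0(x)=u(x,0)$, $g_0(t)=u(0,t)$, $g_1(t)=u_x(0,t)$. We suppose that $g_0$ approaches a function $g_0^b$ of period $\tau=2\pi/\omega$.

Our starting point is the main theorem of Lenells and Fokas \cite[Theorem 3.2]{LF2}. It concerns formal solutions $\sum\epsilon^Nu_N$. It assumes that each $u_N$ is bounded in $L^1$, and that both boundary values of $u_N$ approach periodic functions at the rate $t^{-7/2}$. The conclusion is a recursion for the formal limit $g_1^b=\sum\epsilon^Ng_{1N}^b$ of the Neumann value.

We show that this series converges, and that it describes actual solutions \emph{with no assumption on the Neumann value or on the growth of $u$}. For the defocusing equation ($\lambda=1$), \emph{no smallness of $u_0$ is needed}, and $g_0$ may approach $g_0^b$ arbitrarily slowly. The recursion has a solvability condition at frequency zero, and we also treat a class of data which need not satisfy it. Unlike \cite{LF2}, we ask that $\dot g_0-\dot g_0^b$ tend to zero as well. Some condition of this kind is needed, since in the linear problem $g_1$ is a half-derivative of $g_0$.

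The proofs use the Riccati equation for the Weyl function, which is also the basis of \cite{LF2}; see \cite{S} for evolution of Weyl functions in general. The Floquet change of variables comes from \cite{LF1}, and the reflection of the spectral parameter is the usual device of the unified transform. We extend the Weyl function off the real axis as in the $\bar\partial$ method of McLaughlin and Miller \cite{MM}. Our use of the hyperbolic metric for large data is inspired by Breimesser and Pearson \cite{BP} and Remling \cite{R}.

\begin{remark}
One would like asymptotic $\tau$-periodicity for \emph{every} small $\tau$-periodic datum. In the focusing case this is false (Theorem \ref{focth}). In the defocusing case we do not settle it: for the small data not covered by Theorem \ref{mainth}, we prove only the estimate of Theorem \ref{boundth}(b). For large defocusing data we prove that the Neumann value is bounded, but not that it becomes periodic.
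\end{remark}

\section{The asymptotic Dirichlet to Neumann map}

\begin{definition}
A \emph{solution} is a smooth map $t\mapsto u(\cdot,t)$ from $[0,\infty)$ to the Schwartz class $\mathcal S([0,\infty))$ which satisfies \eqref{nls}.
\end{definition}

The Dirichlet problem is globally well posed for both signs; see \cite{CB} for the $H^2$ theory. As in \cite{LF1}, we work in the Schwartz class and take the solution as given.

\subsection{The recursion}
Write $f^*(k)=\overline{f(\bar k)}$ and $p=2kg_0+ig_1$, so that $p^*=2k\bar g_0-i\bar g_1$. The Riccati equation associated with $(g_0,g_1)$ is
\begin{equation}\label{ric}
Q_t+4ik^2Q=p+F,\qquad F=-\lambda p^*Q^2-2i\lambda|g_0|^2Q.
\end{equation}
For periodic functions $g_0^b$, $g_1^b$, $Q^b$, let $a_n$, $c_n$, $d_n(k)$, and $F_n(k)$ be the coefficients of $e^{in\omega t}$ in these functions and in $F$. Then \eqref{ric} reads
\begin{equation}\label{alg}
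i(4k^2+n\omega)d_n=2ka_n+ic_n+F_n(k).
\end{equation}
Let $k_n=\frac i2\sqrt{n\omega}$ for $n\ge0$ and $k_n=\frac12\sqrt{-n\omega}$ for $n<0$. Requiring the right-hand side of \eqref{alg} to vanish at $k_n$ gives
\begin{equation}\label{rec}
c_n=2ik_na_n+iF_n(k_n),\qquad d_n=\frac{a_n}{2i(k+k_n)}+\frac{F_n(k)-F_n(k_n)}{4i(k^2-k_n^2)}.
\end{equation}
Since $F$ is cubic, \eqref{rec} determines $g_1^b=\sum_{N\ge1}\epsilon^Ng^b_{1N}$ and $d_n=\sum_{N\ge1}\epsilon^Nd_{N,n}$ from $g_0^b=\sum_{N\ge1}\epsilon^Ng^b_{0N}$, one order at a time. This is the recursion of \cite{LF2}.

The point $k_0=0$ is a double zero of $4k^2$, so $d_0$ has a pole there unless $2a_0+F_0'(0)=0$. We call the recursion \emph{regular} if no $d_{N,0}$ has a pole at $0$. Steps 4 and 5 of the proof in \cite{LF2} show that it is regular under the hypotheses made there.

\subsection{Main results}
We use the notation
\begin{gather*}
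\|g_0^b\|=\sum_n(1+|n|)^{1/2}|a_n|,\qquad \sigma=\Big(\sum_{n<0}|a_n|^2\Big)^{1/2},\\
\|u_0\|_*=\sum_{j=0}^3\int_0^\infty(1+x)^2|u_0^{(j)}|\,dx,\qquad \theta(t)=|g_0-g_0^b|+|\dot g_0-\dot g_0^b|.
\end{gather*}

\begin{theorem}\label{seriesth}
Let $\lambda=\pm1$ and $\omega>0$. On a ball $\|g_0^b\|<\epsilon_1$ there are maps $\Phi$ and $\mathcal N$, with values in $\C$ and in the absolutely convergent Fourier series respectively, which have the following properties.
\begin{enumerate}[\upshape(a)]
\item Both are convergent power series in $(a_n,\bar a_n)_{n\ne0}$, and $\Phi=O(\|g_0^b\|^3)$.
\item Suppose $g_0^b=\sum\epsilon^Ng^b_{0N}$ converges in norm for small real $\epsilon$. The recursion is regular if and only if $a_0=\Phi(g_0^b)$ for all small $\epsilon$. In that case $\sum\epsilon^Ng^b_{1N}$ converges to $\mathcal N(g_0^b)$ for small $\epsilon$, absolutely and uniformly in $t$.
\item If $a_n=0$ outside a nonzero residue class modulo an integer $m\ge2$, then $\Phi(g_0^b)=0$.
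\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainth}
For each $\omega>0$ and $L\ge1$ there is an $\epsilon_0>0$ with the following property. Let $g_0^b$ be smooth and $\tau$-periodic, let $\|g_0^b\|\le\epsilon\le\epsilon_0$ with $\epsilon>0$, and assume that
\[
\text{\upshape(A)}\quad a_0=\Phi(g_0^b),\qquad\text{or}\qquad\text{\upshape(B)}\quad \sigma\ge\epsilon/L\ \text{ and }\ |a_0|\le\epsilon_0\sigma.
\]
Then there is a continuous $\tau$-periodic function $g_1^b$, equal to $\mathcal N(g_0^b)$ in case {\upshape(A)}, such that the following hold for every solution $u$.
\begin{enumerate}[\upshape(a)]
\item If $\lambda=1$ and $\theta(t)\to0$, then $g_1(t)-g_1^b(t)\to0$ as $t\to\infty$.
\item If $\lambda=\pm1$, $\|u_0\|_*\le\epsilon$, and $\theta(t)\le\epsilon(1+t)^{-3/2}$, then $g_1(t)-g_1^b(t)=O(t^{-3/2})$.
\end{enumerate}
\end{theorem}

Condition (B) holds for all small multiples of any function with mean zero and a nonzero coefficient of negative index. Every nonzero real function of mean zero is of this kind.

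The rate in (b) is optimal (Remark \ref{rateremark}). Part (a) fails for $\lambda=-1$, because two different stationary solitons can have the same small Dirichlet value \cite[Section 3]{LF2}.

\begin{theorem}\label{boundth}
Let $\lambda=1$ and let $u$ be any solution.
\begin{enumerate}[\upshape(a)]
\item With an absolute constant $C$,
\[
\limsup_{t\to\infty}|g_1|\le C\limsup_{t\to\infty}\big(|g_0|^2+|\dot g_0|^{2/3}\big).
\]
\item If $g_0^b$ is smooth and $\tau$-periodic, $\|g_0^b\|$ is small enough, and $\theta\to0$, then
\[
\limsup_{t\to\infty}|g_1-\mathcal N(g_0^b)|\le C_\omega|a_0-\Phi(g_0^b)|.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{focth}
Let $\lambda=-1$ and let $u$ be a solution with $g_0(t)\to\alpha>0$. Then $g_1(t)$ has no limit in $\C$. Moreover, for every $\tau>0$, at least one of the solutions $u(x,t)$ and $2^{1/4}u(2^{1/4}x,2^{1/2}t)$ has a Neumann value which is not asymptotic to any continuous $\tau$-periodic function.
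\end{theorem}

Since $\alpha$ may be arbitrarily small, the hypothesis ``(A) or (B)'' cannot be deleted from Theorem \ref{mainth}(b).

\subsection{Examples}

\begin{example}[Odd harmonics]
By Theorem \ref{seriesth}(c), condition (A) holds for $\epsilon(\alpha e^{i\omega t}+\beta e^{-i\omega t})$, and in particular for $\epsilon\sin\omega t$. So the series computed to eighth order in \cite{LF2} converges, and under the hypotheses of Theorem \ref{mainth} its sum is the limit of the Neumann value.
\end{example}

\begin{example}[Single exponentials]
For $g_0^b=\epsilon e^{i\omega t}$, equation \eqref{alg} is solved by
\[
c_1=-\epsilon\varkappa,\qquad d_1=\frac{\epsilon}{2ik-\varkappa},\qquad \varkappa=\sqrt{\omega+\lambda\epsilon^2}.
\]
For $g_0^b=\epsilon e^{-i\omega t}$, it is solved by
\[
c_{-1}=i\epsilon\varkappa,\qquad d_{-1}=\frac{-i\epsilon}{z+\sqrt{z^2-\lambda\epsilon^2}},\qquad z=k+\frac\varkappa2,\qquad \varkappa=\sqrt{\omega-2\lambda\epsilon^2}.
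\]
By the uniqueness in Section \ref{secA}, these formulas give $\mathcal N(g_0^b)$, as suggested in \cite{LF2}. For $\lambda=1$ and small $\epsilon$, these Neumann values are therefore approached from every initial datum.
\end{example}

\begin{example}[Breakdown of the series]\label{breakex}
Let $\lambda=1$ and $g_0^b=\epsilon(e^{-4it}+e^{-8it})$. Condition (B) holds, and the mean of $g_1^b$ is
\[
c_0=-\tfrac i2(2+\sqrt2)\,\epsilon^3-\tfrac12(4+3\sqrt2)\,\epsilon^3|\epsilon|+O(\epsilon^5);
\]
see Remark \ref{breakremark}. Thus $g_1^b$ has no expansion in powers of $\epsilon$.
\end{example}

\section{Eigenfunctions}

For $\im k\ge0$, let $M(x,t,k)=(M_1,M_2)$ solve
\begin{equation}\label{xpart}
M_{1x}=-2ikM_1+uM_2,\qquad M_{2x}=\lambda\bar uM_1,\qquad M\to(0,1)\quad\text{as }x\to\infty,
\end{equation}
and set $(b,a)=M(0,t,k)$. We recall some standard facts \cite{FIS}. The vector $(b,a)$ never vanishes. It is analytic for $\im k>0$ and smooth for $\im k\ge0$, $t\ge0$. As $k\to\infty$, $M\to(0,1)$ uniformly in $x$ and locally uniformly in $t$. Finally, $\psi=e^{2ik^2t}(b,a)^T$ satisfies
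\begin{equation}\label{tpart}
\psi_t=\begin{pmatrix}-i(2k^2+\lambda|g_0|^2)&p\\ \lambda p^*&i(2k^2+\lambda|g_0|^2)\end{pmatrix}\psi.
\end{equation}
Hence the Weyl function $Q=b/a$ satisfies \eqref{ric}. Put
\[
Q_\infty(t,k)=\frac{g_0}{2i(k+1)}+\frac{g_1-2ig_0}{4(k+1)^2}=\frac{g_0}{2ik}+\frac{g_1}{4k^2}+O(k^{-3}).
\]

\begin{lemma}\label{weyl}
Fix $t\ge0$ and let $\im k\ge0$.
\begin{enumerate}[\upshape(a)]
\item If $\lambda=1$, then $|b|<|a|$. If $\lambda=-1$, then $|a|^2+|b|^2\le1$.
\item For $j\le2$, $\partial_k^j(Q-Q_\infty)=O(k^{-3})$ as $k\to\infty$.
\item If $\|u(\cdot,t)\|_*$ is small enough, then $a\neq0$ and
\[
|\partial_k^j(Q-Q_\infty)|\le C\|u(\cdot,t)\|_*(1+|k|)^{-3},\qquad j\le2,\quad |k+1|\ge\tfrac12.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda=1$, the function $e^{-2x\im k}(|M_2|^2-|M_1|^2)$ has $x$-derivative $-2\im k\,e^{-2x\im k}|M|^2$. For $\lambda=-1$, $\partial_x|M|^2=4\im k\,|M_1|^2$. This gives (a).

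Next, differentiate the Volterra equations
\[
M_1(x)=-\int_0^\infty e^{2iky}(uM_2)(x+y)\,dy,\qquad M_2(x)=1-\lambda\int_0^\infty(\bar uM_1)(x+y)\,dy.
\]
By induction, $\partial_k^j\partial_x^l(M-(0,1))$ is bounded for $j\le2$ and $l\le3$, and it is $O(\|u\|_*)$ when this norm is small. The same then holds for $P=M_1/M_2$, for large $k$ in case (b) and for all $k$ in case (c). Three successive uses of the identity $2ikP=u-P_x-\lambda\bar uP^2$ give the estimates.
\end{proof}

\section{Periodic backgrounds}

The scaling $u\mapsto\varrho u(\varrho x,\varrho^2t)$ allows us to take $\omega=4$ in this section and the next. Then $|k_n|=|n|^{1/2}$. For $0<s\le1$, let
\[
U_s=\C\setminus\Big\{|k|\ge\tfrac s2,\ \arg k\in\big[\tfrac{11\pi}{12},\tfrac{13\pi}{12}\big]\cup\big[\tfrac{17\pi}{12},\tfrac{19\pi}{12}\big]\Big\},\qquad w(k)=\Big(1+\frac{|k|}s\Big)^{-1/2}.
\]
Note that $(1+|k|)^{-1}\le s^{-1/2}w$. If $\kappa\in\{r,ir\}$ with $r\ge s$, and $f$ is bounded and analytic in $U_s$, then
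\begin{equation}\label{div}
|k+\kappa|\ge c(|k|+r),\qquad \Big|\frac{f(k)-f(\kappa)}{k^2-\kappa^2}\Big|\le\frac{C\sup|f|}{(|k|+r)^2},\qquad k\in U_s.
\end{equation}
The second bound follows from the first and the maximum principle on the disk $|k-\kappa|\le r/2$.

We write $\langle\cdot\rangle$ for the mean over a period. Given $g_0$, $g_1$, and a function $Q$, we put
\begin{equation}\label{mdef}
m=2ik^2+i\lambda|g_0|^2+\lambda p^*Q=2ik^2+\lambda\bar g_0(2kQ+ig_0)-i\lambda\bar g_1Q.
\end{equation}

\begin{definition}
A \emph{background of scale $s$ and size $\delta$} is a continuous $\tau$-periodic triple $(g_0^b,g_1^b,Q^b)$, where $Q^b$ is analytic in $k\in U_s$, is $C^1$ in $t$, and solves \eqref{ric}. We require that, on $U_s$ and for some $\vartheta\in\R$,
\begin{gather}
Q^b=\frac{g_0^b}{2ik}+\frac{g_1^b}{4k^2}+o(k^{-2}),\qquad k\to\infty,\label{B1}\\
|g_0^b|+|g_1^b|\le\delta,\qquad |Q^b|+|2kQ^b+ig_0^b|\le\delta w,\label{B2}\\
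|\langle m^b\rangle-2ik^2-i\vartheta|\le\delta s(s+|k|),\label{B3}
\end{gather}
where $m^b$ is \eqref{mdef} evaluated on the triple.
\end{definition}

\begin{proposition}\label{backprop}
Given $\delta>0$ and $L\ge1$, there is an $\epsilon_0>0$ such that every $g_0^b$ as in Theorem \ref{mainth} belongs to a background of size $\delta$ and of some scale $s$ with $\epsilon\le\delta\sqrt s$. In case {\upshape(A)}, $s=1$ and $g_1^b=\mathcal N(g_0^b)$.
\end{proposition}

For sequences of analytic functions on $U_s$ we use the norm $\|d\|=\sum_n\sup(1+|k|)|d_n(k)|$.

\subsection{Proof of Theorem \ref{seriesth} and of case (A)}\label{secA}
Take $s=1$. Regard $a'=(a_n)_{n\ne0}$ as given and $X=(a_0,c,d)$ as unknown, with $c\in\ell^1$ and $\|d\|<\infty$. We solve \eqref{rec} for $n\ne0$, together with
\[
a_0=-\tfrac12F_0'(0),\qquad c_0=iF_0(0),\qquad d_0=\frac{F_0(k)-F_0(0)-kF_0'(0)}{4ik^2}.
\]
For $d$ analytic in $U_1$, this system is equivalent to \eqref{alg}. The definition of $F$ gives
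\[
\|(F_n)\|\le C(\|a'\|+\|X\|)^3.
\]
By \eqref{div}, the system thus has the form $X=\mathcal La'+\mathcal C(a',X)$. Here $\mathcal L$ is a bounded linear map with zero $a_0$-component, and $\mathcal C$ is a continuous homogeneous cubic polynomial over $\R$. By the analytic implicit function theorem there is a unique small solution. It is a convergent power series in $a'$, and $\|X\|\le C\|a'\|$. Define $\Phi=a_0$ and $\mathcal N=\sum c_ne^{in\omega t}$. This proves (a).

Sequences supported in one residue class are preserved by the iteration, and this proves (c).

For (b), suppose that at all orders below $N$ the recursion agrees with the Taylor expansion of $X$, including the component $a_0$. Since $F$ is cubic, the two expansions of $F$ agree at order $N$. By \eqref{rec}, all $c_n$, and all $d_n$ with $n\neq0$, then agree at order $N$. The two versions of $d_{N,0}$ differ by the $\epsilon^N$-coefficient of $(a_0-\Phi)/(2ik)$. Induction gives (b).

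It remains to check that $Q^b=\sum d_ne^{in\omega t}$ defines a background. By \eqref{alg}, $\sum|nd_n|$ converges locally uniformly, so $Q^b$ is $C^1$ in $t$. By \eqref{rec} and \eqref{div}, for $|k|\ge1$ the quantity $k^2(d_n-a_n/(2ik))$ is bounded by $C(|k_na_n|+\sup|F_n|)$, and it tends to $c_n/4$. Dominated convergence gives \eqref{B1}. Moreover,
\begin{equation}\label{twok}
2kd_n+ia_n=\frac{ik_na_n}{k+k_n}+\frac{k\,(F_n(k)-F_n(k_n))}{2i(k^2-k_n^2)}.
\end{equation}
Hence $|Q^b|+|2kQ^b+ig_0^b|\le C\epsilon/(1+|k|)$. Together with \eqref{mdef}, this gives \eqref{B2} and \eqref{B3} with $\vartheta=0$ and size $C\epsilon$. \qed

\subsection{Proof of case (B)}
Here constants may depend on $L$. Take $s=\sigma$, so that $s\le\epsilon\le Ls$. Let $\rho$ be small and let $\epsilon_0\le\rho^2$. For $n\ne0$, write
\[
c_n=2ik_na_n+\gamma_n,\qquad d_n=\frac{a_n}{2i(k+k_n)}+e_n.
\]
The unknown is $X=(c_0,d_0,\gamma,e)$, with the norm
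\[
\|X\|=\frac{|c_0|}{\sigma^2}+\sup_{U_\sigma}\frac{|d_0|}{w_0}+\frac{\|\gamma\|_{\ell^1}+\|e\|}{\sigma},\qquad w_0=\frac{\sigma}{\sigma+|k|}\le\frac1{1+|k|}.
\]
Suppose $\|X\|\le2\rho$. Then $\hat Q=Q^b-d_0$ is $O(\sigma/(1+|k|))$, and
\begin{equation}\label{Fbound}
\|(F_n)\|\le C\sigma\rho^2.
\end{equation}
Insert the expressions for $c_n$ and $d_n$ into
\[
\langle m^b\rangle-2ik^2=\lambda\sum_n\big(i|a_n|^2+(2k\bar a_n-i\bar c_n)d_n\big).
\]
Since $k_n+\bar k_n=0$ for $n>0$, we obtain
\begin{equation}\label{mmean}
\begin{aligned}
\langle m^b\rangle-2ik^2&=2i\lambda\sum_{n<0}\frac{k_n|a_n|^2}{k+k_n}+O(\rho\sigma^2)\\
&=2i\lambda\sigma^2+O\big(\rho\sigma(\sigma+|k|)\big).
\end{aligned}
\end{equation}
Let $\tilde F_0=F_0+4i\lambda\sigma^2d_0$. Substituting $Q^b=\hat Q+d_0$ into $F$ gives
\begin{equation}\label{Ftilde}
\begin{aligned}
\tilde F_0={}&-2\big(\langle m^b\rangle-2ik^2-2i\lambda\sigma^2\big)d_0+\lambda(2k\bar a_0-i\bar c_0)d_0^2\\
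&-\lambda\big\langle p^{b*}\hat Q^2+2i|g_0^b|^2\hat Q\big\rangle.
\end{aligned}
\end{equation}
Therefore $|\tilde F_0|\le C\rho^2\sigma^2$.

Put $\kappa=i\sigma$ if $\lambda=1$, and $\kappa=\sigma$ if $\lambda=-1$. Equation \eqref{alg} for $n=0$ becomes $4i(k^2-\kappa^2)d_0=2ka_0+ic_0+\tilde F_0$. So we solve \eqref{rec} with $(k_0,F_0)$ replaced by $(\kappa,\tilde F_0)$.

This is an equation $X=\mathcal T(X)$, where $\mathcal T$ is a real polynomial map of degree three. By \eqref{div}, \eqref{Fbound}, and $|a_0|\le\rho^2\sigma$, we have $\|\mathcal T\|\le C\rho^2$ on the ball of radius $2\rho$. Markov's inequality for cubic polynomials, applied on line segments, gives $\|D\mathcal T\|\le C\rho$ on the ball of radius $\rho$. For small $\rho$, $\mathcal T$ is therefore a contraction of that ball.

The $C^1$ property and \eqref{B1} follow for the fixed point as before. Formula \eqref{twok}, with the same replacement for $n=0$, gives $|2kQ^b+ig_0^b|\le C\sigma/(1+|k|)\le C\rho w$. Also $|Q^b|\le C\rho w$, and \eqref{mmean} is \eqref{B3}. Thus the background has size $C\rho$. Finally, $\epsilon\le(\epsilon_0L)^{1/2}\sqrt s$. This completes the proof of Proposition \ref{backprop}. \qed

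\begin{remark}\label{breakremark}
In Example \ref{breakex}, $\sigma=\sqrt2|\epsilon|$. At $X=0$ one finds
\[
\tilde F_0=\epsilon^3H(k),\qquad H(k)=-\frac{k+2+\sqrt2}{2(k+1)^2}.
\]
Hence $\mathcal T(0)$ and the fixed point have norm $O(\sigma)$. It follows that $\|\gamma\|_{\ell^1}+\|e\|=O(\sigma^3)$, and that the last error term in \eqref{mmean} is $O(\sigma^2(\sigma+|k|))$. With $D=\sup|d_0|/w_0$, equation \eqref{Ftilde} gives $\tilde F_0=\epsilon^3H+O(\sigma^5+\sigma^3D)$. Since $H$ is bounded and analytic in $U_1$, the equation for $d_0$ gives $D\le C(\sigma^2+\sigma D)$. Therefore $c_0=i\epsilon^3H(i\sigma)+O(\sigma^5)$, which is the stated expansion.
\end{remark}

\section{Proof of Theorems \ref{mainth} and \ref{boundth}}

\subsection{Motivation}
In the linear problem, the Neumann value drops out of the equation for $Q(t,k)-Q(t,-k)$. It can be recovered by integrating this difference along a line through the second and fourth quadrants, where the evolution is damped.

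We imitate this after a change of variables which removes the background. The reflection symmetry is then only approximate, but its error is small and integrable against $dr/r$. For large defocusing data, we control the nonlinear term by using that it generates isometries of the hyperbolic disk.

\subsection{A normal form}\label{secnormal}
Fix a background of scale $s$ and size $\delta$, with $g_0^b\in C^1$. Below, $\delta$ is a sufficiently small absolute constant, and $c$, $C$ denote absolute constants independent of $\delta$ and $s$. Let $u$ be a solution with $\theta(t)\le\delta\sqrt s$ for $t\ge t_0$. If $\lambda=-1$, assume also that $\|u(\cdot,t_0)\|_*$ is small. Put
\[
h_j=g_j-g_j^b,\qquad \varphi=ih_1+2h_0,\qquad \nu=\delta|\varphi|+\theta/\sqrt s.
\]
Our task is to estimate $\varphi$.

\medskip\noindent{\bf Step 1.}
Let $q=Q^b+q_1$, where $q_1=h_0/(2i(k+1))$. On $U_s$ we have $|q|\le C\delta w$ and $|kq|\le C\delta$. Let $m$ and $F$ be evaluated on $(g_0,g_1,q)$, and let $\mathcal D=p+F-4ik^2q-q_t$ be the defect of $q$ in \eqref{ric}. Subtracting the background equation gives
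\begin{align*}
\mathcal D-\varphi={}&-\frac{2h_0}{k+1}-q_{1t}-\lambda(2k\bar h_0-i\bar h_1)q^2-\lambda p^{b*}(q+Q^b)q_1\\
&-2i\lambda\big((|g_0|^2-|g_0^b|^2)q+|g_0^b|^2q_1\big),\\
\lambda(m-m^b)={}&\bar h_0(2kQ^b+ig_0^b)+\frac{i\bar g_0h_0}{k+1}-i\bar h_1q-i\bar g_1^bq_1.
\end{align*}
By \eqref{B2}, both expressions are bounded by $C\nu w$.

On $V_s=\{k: k,\bar k\in U_s\}$, define
\[
\Omega=\frac{\langle m^b-m^{b*}\rangle}{2i},\qquad \chi=\int_0^t\Big(\frac{m^b-m^{b*}}{i}-2\Omega\Big)dt',\qquad \Delta=1-\lambda qq^*.
\]
Then $\Omega=\Omega^*$ and $\chi=\chi^*$. Since $\chi$ is periodic, \eqref{mdef} and \eqref{B2} give $|\chi|\le C\delta w$. Introduce the new unknown
\begin{equation}\label{Rdef}
R=e^{i\chi}\frac{Q-q}{1-\lambda q^*Q}.
\end{equation}
Differentiation shows that $\tilde R=e^{-i\chi}R$ satisfies
\[
\tilde R_t=(m^*-m)\tilde R+\Delta^{-1}\big(\mathcal D+\lambda(q^*\mathcal D-q\mathcal D^*)\tilde R-\lambda\mathcal D^*\tilde R^2\big).
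\]
Thus \eqref{ric} is equivalent to
\begin{equation}\label{normal}
R_t=(\varphi+E_0)+(-2i\Omega+iE_1)R-\lambda(\bar\varphi+E_0^*)R^2,
\end{equation}
where
\[
E_0=\frac{e^{i\chi}\mathcal D}{\Delta}-\varphi,\qquad iE_1=(m-m^b)^*-(m-m^b)+\frac{\lambda(q^*\mathcal D-q\mathcal D^*)}{\Delta}.
\]
These functions are analytic in $V_s$, and
\begin{equation}\label{Ebound}
E_1=E_1^*,\qquad |E_0|+|E_1|\le C\nu w.
\end{equation}
Inverting \eqref{Rdef}, we get
\begin{equation}\label{Wdef}
W:=Q-q=GR,\qquad G=\frac{\Delta e^{-i\chi}}{1+\lambda q^*e^{-i\chi}R}=1+O(\delta w)\quad\text{for }|R|\le2.
\end{equation}

\medskip\noindent{\bf Step 2.}
By \eqref{B3} and Cauchy's estimates, $\Omega$ has a real critical point $\xi=O(\delta s)$. Define
\begin{gather*}
\zeta=k-\xi,\qquad \beta=|\re\zeta\,\im\zeta|,\qquad k_\pm=k_\pm(r)=\xi\pm re^{3\pi i/4}\quad(r\ge0),\\
\Sigma_+=\{0\le\arg\zeta\le\tfrac{3\pi}4\},\qquad \Sigma_-=\{-\tfrac\pi4\le\arg\zeta\le0\},\\
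\Gamma=\Sigma_-\cup\{k_+(r):r\ge0\},\qquad \mu(r)=\min\{r/s,(s/r)^{1/2}\}.
\end{gather*}
Note that $\beta(k_\pm)=r^2/2$ and $\int_0^\infty\mu(r)\,dr/r=3$.

Each $k\in\Gamma$ is the center of a disk in $V_s$ of radius $c(s+|k|)$. Cauchy's estimates therefore give, on $\Gamma$,
\[
\Omega'=4k+O(\delta s),\qquad\Omega''=4+O(\delta),\qquad\Omega'''=O(\delta/s).
\]
In particular $\Omega'=4\zeta(1+O(\delta))$. Integrate this vertically from the real axis in $\Sigma_-$, and from $\xi$ along the upper ray. This gives the first of the bounds
\begin{equation}\label{Om}
\re(2i\Omega)\ge6\beta\ \text{ on }\Gamma,\qquad |\Omega(k_+)-\Omega(k_-)|\le C\delta r^2\mu(r).
\end{equation}
The second follows from Taylor's formula for $r\le s$, and from $\Omega'=4\zeta+O(\delta s)$ for $r\ge s$.

Similarly, if $f$ is analytic in $V_s$ and $|f|\le w$, then
\begin{equation}\label{sym}
|f(k_+)-f(k_-)|\le C\mu(r),\qquad |f(k)-f(\bar k)|\le C\beta/|\zeta|^2\ \text{ on }\Gamma.
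\end{equation}
(On the upper ray $\beta/|\zeta|^2=1/2$, so the second bound is trivial there.) By \eqref{Wdef} and \eqref{sym}, if $|R(k_\pm)|\le1$, then
\begin{equation}\label{Wdiff}
|W(k_+)-W(k_-)|\le C|R(k_+)-R(k_-)|+C\delta\mu(r)|R(k_-)|.
\end{equation}

\medskip\noindent{\bf Step 3.}
The Weyl function is defined only for $\im k\ge0$, so we extend it to $\Sigma_-$. Let $f=(Q-Q_\infty)(t_0,\cdot)$ on $[\xi,\infty)$. Let $\eta$ be a smooth cutoff, supported in $[-1,1]$ and equal to $1$ near $0$. For $k=x+iy\in\Sigma_-$, set
\[
Q_0(k)=Q_\infty(t_0,k)+\eta(y)\big(f(x)+iyf'(x)\big).
\]
By Lemma \ref{weyl}, $Q_0=Q_\infty+O(k^{-3})$ and
\begin{equation}\label{dbar0}
\bar\partial Q_0=O\big(|y|(1+|k|)^{-3}\big),\qquad \bar\partial Q_0=0\ \text{ for }|y|\ge1.
\end{equation}
On $\Sigma_-$ we define $Q$, $R$, and $W$ for $t\ge t_0$ by solving \eqref{ric} with initial value $Q_0$. We allow $Q_0$ to be modified smoothly on a compact set away from the real axis. On the real axis this solution is the true Weyl function.

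We claim that, at each fixed time,
\begin{equation}\label{Wexp}
W=\frac{\varphi}{4ik^2}+o(k^{-2}),\qquad k\to\infty,\quad k\in\Sigma_+\cup\Sigma_-.
\end{equation}
By \eqref{B1}, it suffices to show that $Q=Q_\infty+O(k^{-3})$. In $\Sigma_+$ this is Lemma \ref{weyl}(b). In $\Sigma_-$, choose smooth functions $v_3(t)$, $v_4(t)$ so that
\[
\check Q=\frac{g_0}{2ik}+\frac{g_1}{4k^2}+\frac{v_3}{k^3}+\frac{v_4}{k^4}
\]
solves \eqref{ric} up to $O(k^{-3})$. They are determined by the terms of order $k^{-1}$ and $k^{-2}$. Then $Z=Q-\check Q$ satisfies
\[
Z_t=-\big(4ik^2+2i\lambda|g_0|^2+\lambda p^*(2\check Q+Z)\big)Z+O(k^{-3}).
\]
Since $\re(4ik^2)\ge0$ for large $k\in\Sigma_-$, Gronwall's inequality gives $Z=O(k^{-3})$ on bounded time intervals. This proves \eqref{Wexp}.

Suppose now that $W(t,\cdot)$ is finite on the part of $\Sigma_+\cup\Sigma_-$ where $|\zeta|\ge r_0$. Apply Stokes' theorem to $\zeta W\,dk$ on this set. By \eqref{Wexp}, the semicircle at infinity contributes $\pi\varphi/4$. Hence
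\begin{equation}\label{sum}
\begin{aligned}
|\varphi(t)|\le{}& C\int_{r_0}^\infty r\,|W(t,k_+)-W(t,k_-)|\,dr\\
&+C\iint_{\Sigma_-\cap\{|\zeta|\ge r_0\}}|\zeta|\,|\bar\partial W|\,dA+Cr_0^2\sup_{|\zeta|=r_0}|W|.
\end{aligned}
\end{equation}

\subsection{The defocusing case}

\begin{proposition}\label{defprop}
If $\lambda=1$ and $\limsup\theta<\delta\sqrt s$, then
\[
\limsup_{t\to\infty}|g_1-g_1^b|\le Cs^{-1/2}\limsup_{t\to\infty}\theta.
\]
\end{proposition}

\begin{proof}
{\bf Step 1.}
Fix $t_0$ such that $\theta\le\delta\sqrt s$ for $t\geq t_0$. For real $k$, \eqref{Rdef} is an automorphism of the unit disk. So $|R(t_0,k)|<1$ near $[\xi,\infty)$, and $R(t_0,k)\to0$ at infinity. Multiply $R(t_0,\cdot)$ on $\Sigma_-$ by a cutoff which equals $1$ near the real axis and near infinity. In this way we arrange that
\begin{equation}\label{init}
\sup_{\Sigma_-}|R(t_0,k)|<1,\qquad \iint_{\Sigma_-}|\zeta|\,|\bar\partial R(t_0,k)|\,dA<\infty.
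\end{equation}
Fix $\iota>0$ and $T>t_1:=t_0+1/\iota$. Set
\[
N=\iota+\sup_{[t_0,T]}\nu,\qquad r_0^2=KN,
\]
where $K$ is a large absolute constant. From now on $t_0\le t\le T$, $k\in\Gamma$, and $|\zeta|\ge r_0$.

Write \eqref{normal} as $R_t=X_0+X_1R+X_2R^2$. Then $X_0+\bar X_2=E_0(k)-E_0(\bar k)$ and $2i\im E_1=E_1(k)-E_1(\bar k)$. By \eqref{Ebound} and \eqref{sym}, both are $O(\beta/K)$. So, by \eqref{Om},
\begin{equation}\label{X}
\re X_1\le-5\beta,\qquad |X_0+\bar X_2|\le\beta/2.
\end{equation}
We also have the identity
\begin{equation}\label{mod}
\tfrac12\partial_t|R|^2=|R|^2\re X_1+\re\big(\bar R(X_0+\bar X_2)\big)-(1-|R|^2)\re(X_2R).
\end{equation}
It follows that the open unit disk is forward invariant. In particular, $|R|<1$ on $\Sigma_-$.

\medskip\noindent{\bf Step 2.}
Let $R_1$ and $R_2$ take values in the disk. Suppose $R_1$ solves \eqref{normal}, and $R_2$ solves the same equation with an additional forcing term $f(t)$. Put $y_j=1-|R_j|^2$ and $Y=|R_1-R_2|/\sqrt{y_1y_2}$.

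If $f=0$, then $\partial_t\log|R_1-R_2|=\re(X_1+X_2(R_1+R_2))$. Combined with \eqref{mod}, this gives
\[
\partial_t\log Y=\sum_{j=1}^2\frac{\frac12(1+|R_j|^2)\re X_1+\re(\bar R_j(X_0+\bar X_2))}{y_j}.
\]
Using \eqref{X} and restoring $f$, we obtain
\begin{equation}\label{hyp}
Y_t\le\Big(\frac1{y_1}+\frac1{y_2}\Big)\big(-2\beta Y+|f|Y+|f|\big).
\end{equation}
Take $f=0$ and let $R_2\to R_1$. We find that the flow map of \eqref{normal} from $t_0$ to $t$ has derivative at most $e^{-4\beta(t-t_0)}/(1-|z|^2)$ at the point $z$. The flow map is analytic in $k$. By \eqref{Wdef} and \eqref{init}, it follows that
\begin{equation}\label{dbar}
|\bar\partial W(t,k)|\le C_1e^{-4\beta(t-t_0)}|\bar\partial R(t_0,k)|,\qquad k\in\Sigma_-,
\end{equation}
where $C_1$ depends on $u$ and $t_0$, but not on $T$.

\medskip\noindent{\bf Step 3.}
On the upper ray $|Q|<1$ by Lemma \ref{weyl}(a), so $|R|^2\le1+C\delta$ on both rays. Whenever $|R|^2\ge1-\delta$, the last term in \eqref{mod} is $O(\delta(|\varphi|+\nu))=O(N)=O(\beta/K)$, and hence $\partial_t|R|^2\le-3r^2$. Since $r^2\ge K\iota$, we conclude that
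\begin{equation}\label{inside}
|R(t,k_\pm)|^2\le1-\delta,\qquad t\ge t_1.
\end{equation}
Also, $\partial_t|R|\le-2r^2|R|+CN/\delta$ on the rays. Since $2r^2e^{-2r^2(t-t_0)}\le\iota$ for $t\ge t_1$, this gives
\begin{equation}\label{Rsmall}
\delta r^2|R(t,k_\pm)|\le CN,\qquad t\ge t_1.
\end{equation}

Now apply \eqref{hyp} on $[t_1,T]$ to the equation at $k_+$, with $R_1=R(t,k_+)$ and $R_2=R(t,k_-)$. The forcing $f$ is the difference of the two vector fields, evaluated at $R_2$. The terms containing $\varphi$ cancel in this difference. By \eqref{Om}, \eqref{sym}, and \eqref{Rsmall},
\[
|f|\le C\mu(r)\big(\nu+\delta r^2|R_2|\big)\le CN\mu(r)\le\beta,
\]
provided $K$ is large. This fixes $K$. By \eqref{inside}, $Y(t_1)\le2/\delta$. Therefore \eqref{hyp} yields
\[
|R_1-R_2|\le Y\le\frac{CN\mu(r)}{r^2}+\frac2\delta e^{-r^2(t-t_1)}.
\]
By \eqref{Wdiff} and \eqref{Rsmall}, $|W(t,k_+)-W(t,k_-)|$ obeys the same bound, up to a constant factor.

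\medskip\noindent{\bf Step 4.}
On the arc $|\zeta|=r_0$ we have $|W|\le C$, because $|Q|<1$ in $\Sigma_+$ and $|R|<1$ in $\Sigma_-$. Inserting our estimates into \eqref{sum}, we get $|\varphi(t)|\le CN+J(t)$ for $t_1<t\le T$, where
\[
J(t)=\frac{C}{\delta(t-t_1)}+CC_1\iint_{\Sigma_-}|\zeta|\,|\bar\partial R(t_0,k)|\,e^{-4\beta(t-t_0)}dA.
\]
The function $J$ does not depend on $T$, and it decreases to zero by \eqref{init}. For small $\delta$ we thus have
\[
|\varphi(t)|\le\tfrac12\sup_{[t_0,T]}|\varphi|+C\Big(\iota+s^{-1/2}\sup_{t'\ge t_0}\theta(t')\Big)+J(t),\qquad t_1<t\le T.
\]
Since $\varphi$ is continuous on $[t_0,t_1+1]$, this bounds $\sup_{[t_0,T]}|\varphi|$ independently of $T$. So $\varphi$ is bounded. Let successively $T\to\infty$, $t\to\infty$, $\iota\to0$, and $t_0\to\infty$. We obtain
\[
\limsup|\varphi|\le\tfrac12\limsup|\varphi|+Cs^{-1/2}\limsup\theta,
\]
and the proposition follows.
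\end{proof}

Theorem \ref{mainth}(a) follows from Propositions \ref{backprop} and \ref{defprop}.

For Theorem \ref{boundth}(b), use the background of case (A) whose Dirichlet value is $g_0^b-a_0+\Phi(g_0^b)$.

For Theorem \ref{boundth}(a), take any $A>\limsup(|g_0|+|\dot g_0|^{1/3})$ and put $\varrho=\delta/(4A)$. Apply Proposition \ref{defprop} to $\varrho u(\varrho x,\varrho^2t)$, with the zero background and $s=1$. This gives $\varrho^2\limsup|g_1|\le C$. \qed

\subsection{Proof of Theorem \ref{mainth}(b)}
Take the background from Proposition \ref{backprop}, so that $\epsilon\le\delta\sqrt s$. Use Section \ref{secnormal} with $t_0=0$, $r_0=0$, and the unmodified extension $Q_0$.

By Lemma \ref{weyl}(c), $Q(0,\cdot)$ and its gradient are $O(\epsilon/(1+|k|))$ on $\Gamma$, and the implied constant in \eqref{dbar0} is $C\epsilon$. We also have $\min(r,1/r)\le s^{-1/2}\mu(r)$. So \eqref{Rdef} and \eqref{sym} give
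\[
|R(0,k)|\le C\delta\ \text{ on }\Gamma,\qquad |R(0,k_+)-R(0,k_-)|\le C\delta\mu(r).
\]

Suppose that $\int_0^T|\varphi|\,dt\le\sqrt\delta$. Then $\int_0^T\nu\,dt\le C\delta$. By \eqref{normal} and \eqref{Om}, $R$ exists on $[0,T]\times\Gamma$ and satisfies $|R|\le C\sqrt\delta$. Moreover, the derivative of the flow map is $O(e^{-6\beta t})$.

In particular $Q$ stays finite on $\partial\Sigma_+$, so $a(t,k)\ne0$ there. The function $a(0,\cdot)$ has no zeros, and $a\to1$ at infinity uniformly on $[0,T]$. By the argument principle, $a(t,\cdot)$ has no zeros in $\Sigma_+$. Hence \eqref{sum} applies for $t\le T$.

Let $D=R(t,k_+)-R(t,k_-)$. From \eqref{normal}, \eqref{Om}, and \eqref{sym},
\begin{gather*}
\delta|R(t,k_-)|\le C\delta e^{-3r^2t}+C\int_0^te^{-3r^2(t-t')}\nu(t')\,dt',\\
\partial_t|D|\le\big(-3r^2+C|\varphi|+C\nu\big)|D|+C\mu(r)\big(\nu+\delta r^2|R(t,k_-)|\big).
\end{gather*}
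Gronwall's inequality, the bound $r^2te^{-3r^2t}\le e^{-2r^2t}$, and \eqref{Wdiff} give
\[
|W(t,k_+)-W(t,k_-)|\le C\mu(r)\Big(\delta e^{-2r^2t}+\int_0^te^{-2r^2(t-t')}\nu(t')\,dt'\Big).
\]
By \eqref{dbar0}, the area integral in \eqref{sum} is at most
\[
C\delta\int_0^\infty\!\!\int_0^1\frac{xy\,e^{-6xyt}}{(1+x)^3}\,dy\,dx\le C\delta(1+t)^{-3/2}.
\]
The kernel $\mathcal K(t)=\int_0^\infty r\mu(r)e^{-2r^2t}dr$ is decreasing, has integral $3/2$, and is at most $Cs^{-1}t^{-3/2}$. In terms of it, \eqref{sum} becomes
\begin{equation}\label{volt}
|\varphi(t)|\le C\delta\big(\mathcal K(t)+(1+t)^{-3/2}\big)+C\int_0^t\mathcal K(t-t')\nu(t')\,dt'.
\end{equation}
Integrating, we find $\int_0^T|\varphi|\,dt\le C\delta<\sqrt\delta$. By continuity in $T$, this bound and \eqref{volt} hold for all times.

The last integral in \eqref{volt} is at most $\mathcal K(t/2)\int_0^\infty\nu\,dt'+\frac32\sup_{[t/2,t]}\nu$. Therefore
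\[
t^{3/2}|\varphi(t)|\le Cs^{-1}+C\delta\sup_{t'\le t}(t')^{3/2}|\varphi(t')|.
\]
For small $\delta$ this gives $\varphi=O(t^{-3/2})$, which proves the theorem. \qed

\begin{remark}\label{rateremark}
The rate cannot be improved, even for $\lambda=1$ and $g_0\equiv0$. Suppose that $g_1=o(t^{-3/2})$. For $k=re^{i\pi/4}$, equation \eqref{ric} and the bound $|Q|<1$ give
\[
Q(t,k)=-i\int_t^\infty e^{-4r^2(t'-t)}\big(g_1+\bar g_1Q^2\big)dt'.
\]
By continuity this also holds at $r=0$. Gronwall's inequality then gives
\[
Q(0,k)-Q(0,0)=O\Big(\int_0^\infty\min(1,r^2t)\,|g_1|\,dt\Big)=o(r).
\]
So $\partial_kQ(0,0)=0$. But for $u_0=\epsilon v$ with $v\in C_c^\infty(0,\infty)$, we have $\partial_kQ(0,0)=-2i\epsilon\int_0^\infty xv\,dx+O(\epsilon^3)$, which is nonzero in general.
\end{remark}

\section{Proof of Theorem \ref{focth}}

The obstruction is a branch point, as in \cite{BKS, LF1}. Those works assume a rate of convergence, and we use subharmonicity to avoid it.

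We need two classical facts \cite{Co} about a $2\times2$ system $\psi_t=A(t)\psi$ with $A(t)\to A_\infty$. First, by Perron's theorem, for each nonzero solution $t^{-1}\log|\psi|$ converges to the real part of an eigenvalue of $A_\infty$. Second, if $A_\infty$ has an eigenvalue on each side of the imaginary axis, then the decaying solutions form a line. This line is obtained by a contraction argument on $[T,\infty)$. It therefore depends analytically on a parameter, if $A$ does and the convergence is locally uniform.

\medskip\noindent{\bf Step 1.}
Suppose that $g_1\to c$. The matrix in \eqref{tpart} tends to a traceless matrix with determinant
\[
\Pi(k)=(2k^2-\alpha^2)^2+(2k\alpha+ic)(2k\alpha-i\bar c)=4k^4-4\alpha k\im c+\alpha^4+|c|^2.
\]
Hence, for $\im k>0$,
\[
\Lambda(k):=\lim_{t\to\infty}t^{-1}\log|\psi(t,k)|=\pm\im\sqrt{\Pi(k)}.
\]
By Lemma \ref{weyl}(a), $t^{-1}\log|\psi|\le-2\im k^2$. So $\Lambda<0$ in the open first quadrant. It follows that $\Pi$ has no zeros there, nor, by conjugation, in the open fourth quadrant.

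The zeros of $\Pi$ are nonzero, and both their sum and the sum of their squares vanish. Thus some zero $\kappa$ has positive real part, and it must be real. For real $k$, $\Pi$ is a sum of two squares. So $\kappa=\alpha/\sqrt2$ and $c=2i\kappa\alpha$, and
\[
\Pi(k)=4(k-\kappa)^2\big((k+\kappa)^2+\alpha^2\big).
\]

\medskip\noindent{\bf Step 2.}
Let $O$ be the component of $\{\im k>0,\ \Pi(k)\notin[0,\infty)\}$ which contains the first quadrant. The condition that $\psi(\cdot,k)$ decays is locally the vanishing of an analytic function. Hence $\Lambda<0$ throughout $O$.

The branch $\sqrt\Pi=2(k-\kappa)\sqrt{(k+\kappa)^2+\alpha^2}$ is analytic for $|\im k|<\alpha$. On $\R$ its derivative has the sign of $2k^2+2\kappa k+\alpha^2$, which is positive. So $\im\sqrt\Pi>0$ just above $[-\kappa,\kappa]$. The same inequality holds at $k=-\kappa+iy$ for $0<y<\alpha$. Thus $O$ accumulates at the simple zero $k_*=-\kappa+i\alpha$ of $\Pi$.

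Use $\Pi$ as a local coordinate at $k_*$. A small closed disk $|\Pi|\le\rho$ with the radius $\Pi\ge0$ removed is connected, so it lies in $O$. Hence $\Lambda<0$ at all but one point of the circle $|\Pi|=\rho$.

The functions $t^{-1}\log|\psi(t,\cdot)|$ are subharmonic and uniformly bounded above on this disk. The mean value inequality and Fatou's lemma give $\Lambda(k_*)<0$. This contradicts $\Pi(k_*)=0$, so $g_1$ has no limit.

\medskip\noindent{\bf Step 3.}
Suppose both Neumann values in the theorem were asymptotically $\tau$-periodic. Then $g_1$ would be asymptotic to a continuous function of period $\tau$, and also to one of period $\sqrt2\,\tau$. Their difference is almost periodic and tends to zero, so the two functions coincide. A continuous function with two incommensurable periods is constant. Thus $g_1$ would have a limit, contrary to Step 2. \qed

\end{document}
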